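\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\NF}{\mathcal{N}}

\title{The minimal number of integral families for Bhabha scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many integral families are needed to accommodate all prototypes
of massive Bhabha scattering in QED. At two loops the minimum is two, and we
give an optimal pair. At $L$ loops we prove that the minimum lies between
$L^{cL}$ and $C^L L!$ for large $L$, with constants $c,C>0$. Its logarithm is
thus of order $L\log L$, like that of the number of diagrams. The lower bound
allows arbitrary auxiliary propagators and arbitrary linear changes of momenta.
It holds for any assignment of masses and so applies also to QCD and the
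Standard Model.
\end{abstract}

\section{INTRODUCTION}

Higher order predictions for the reaction
\begin{equation}
e^+e^-\to e^+e^-
\end{equation}
start from a large number of diagrams, which have to be sorted before any
integral is reduced. Gluza, Lorca and Riemann \cite{GLR} used {\tt DIANA} to
determine automatically the two-loop \emph{prototypes}, i.e.\ the topologies
together with their masses. The master integrals were listed in \cite{CGR}.
The two planar double boxes and the non-planar one were later treated as three
integral families \cite{HS,DST,DDTZ}, and the full two-loop amplitude is now
known \cite{DDTZ}.

The sorting has meanwhile been automated at higher orders. We mention Pak's
algorithm \cite{Pak}, {\tt Reduze} \cite{Reduze}, {\tt DiaGen} \cite{DiaGen},
{\tt tapir} \cite{tapir}, and the description of all momentum mappings between
two sectors in \cite{DMSS}. These methods identify equivalent prototypes and
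map smaller ones onto larger ones. For a quark self-energy with two masses,
{\tt tapir} arrives at 14, 138 and 1925 families at three, four and five loops
\cite{tapir}.

A further saving comes from placing inequivalent diagrams in one family, by a
good choice of its auxiliary propagators. This can be very effective. One
family with 15 propagators contains all five-loop vacuum integrals with a
common mass \cite{LS}. Dual coordinates put all massless planar diagrams with a
given order of legs into one family, at any loop order. Counting sectors does
not limit this saving: an $L$-loop family has $L^{3L+o(L)}$ subsets of the size
of a diagram, while there are only $L^{L+o(L)}$ diagrams.

Here we ask for the best possible classification. We find it exactly at two
loops, and we prove that at high orders it needs at least a fixed positive
power of $L!$ families. We know of no earlier lower bound which grows with $L$.

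The proof uses first moments and switchings as in the theory of random regular
graphs \cite{Wormald}, the tangent inequality which characterizes entropic
independence \cite{AJKPV}, and the normalization of vectors due to Lewis
\cite{Lewis}. The idea of rescaling a configuration with many collinear triples
in order to control its rank goes back to \cite{BDWY}. Everything needed is
derived below.

\section{PROTOTYPES AND INTEGRAL FAMILIES}

Let $p_1,\dots,p_4$ be incoming, with $\sum p_i=0$. Let $V$ be the real vector
space with basis $k_1,\dots,k_L,p_1,p_2,p_3$. The \emph{loop part}
$v_q\in\mathbb{R}^L$ of $q\in V$ is obtained by dropping the $p_i$. Scalar
products are independent variables, as usual in dimensional regularization.
Diagrams with tadpoles or with corrections to external legs are omitted. We use
the following notions.
\begin{itemize}
\item A \emph{family} is a set of propagators $q^2-m_q^2$ which are linearly
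independent modulo terms free of loop momenta. It has at most $L(L+1)/2+3L$
elements. Numerators added to complete it play no role.
\item A \emph{prototype} is a subset of the propagators of a diagram which is
independent in the same sense. This includes the results of contracting lines
and of partial fractioning.
\item A family \emph{covers} a prototype if a substitution
\begin{equation}\label{sub}
k\to \mathsf{A}k+\mathsf{B}p,\qquad p\to \mathsf{C}p
\end{equation}
turns each of its momenta into $\pm$ a momentum of the family with the same
mass. Here $\det\mathsf{A}=\pm1$, and $\mathsf{C}$ is a crossing, i.e.\ a
permutation of the $p_i$.
\end{itemize}
Let $\NF(L)$ be the least number of families which together cover all $L$-loop
prototypes of Bhabha scattering in QED with one massive lepton.

\begin{theorem}
{\rm(a)} $\NF(2)=2$.

{\rm(b)} There are constants $c,C>0$ such that, for all sufficiently large $L$,
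\begin{equation}
L^{cL}\le \NF(L)\le C^L\,L! .
\end{equation}
Both lower bounds remain true if $\mathsf{A},\mathsf{B},\mathsf{C}$ are
arbitrary real matrices with $\mathsf{A}$ and $\mathsf{C}$ invertible.
\end{theorem}

The last clause includes the mappings of \cite{DMSS} with coefficients that
depend on the kinematics, evaluated at a generic point. Our constant $c$ is
extremely small, so the lower bound in (b) is asymptotic and gives no useful
number at accessible orders. It concerns the integrals before integration by
parts.

The upper bound in (b) is a simple count. A diagram has $2L+2$ vertices. They
can be arranged into two open fermion lines and some closed loops in $e^{O(L)}$
ways, and then paired by photons in $(2L+1)!!$ ways. Each diagram has at most
$2^{3L+1}$ prototypes, and each prototype is itself a family.

For the lower bound we use only \emph{crossed ladders}. Put $n=L+1$. For a
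permutation $\sigma\in S_n$, the ladder $G_\sigma$ has two electron lines with
$n$ vertices each, joined by $n$ photons. Its $M=3L+1$ internal lines carry the
momenta
\begin{equation}
\ell_i\ \ (i\le n),\qquad p+\sum_{i\le j}\ell_i,\qquad
p'-\sum_{i\le j}\ell_{\sigma(i)}\ \ (1\le j\le L).
\end{equation}
The external momenta are spanned by $p$, $p'$ and $\ell=\sum_i\ell_i$.

These $M$ propagators are independent. Indeed, take a combination of them which
is free of loop momenta. Its terms containing $p\cdot\ell_i$ must add up to a
multiple of $p\cdot\ell$. Since $p\cdot\ell_n$ does not occur, all coefficients
along the first electron line vanish. The same holds for the second line. What
remains is a combination of the $\ell_i^2$ proportional to $\ell^2$, hence
zero. Every ladder must therefore be covered as a whole by one family.

\section{MASSIVE TWO-LOOP BHABHA SCATTERING}

An irreducible two-loop box consists of three chains between two junction
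vertices. We write a chain as its sequence of masses. Each external leg
switches between $m$ and $0$, and exactly two massive lines meet at each
junction. The four legs are distributed over the chains as $(2,2,0)$,
$(2,1,1)$, $(3,1,0)$ or $(4,0,0)$. This gives the six boxes of
Table~\ref{tab}, in agreement with \cite{GLR}.

With $k_3=-k_1-k_2$, define
\begin{equation}
\begin{array}{lll}
q_1=k_1, & q_2=k_1+p_4, & q_3=k_1+p_3+p_4,\\
q_4=k_1-p_2, & q_5=k_2, & q_6=k_2+p_1,\\
q_7=k_2+p_1+p_2,\quad & q_8=k_3, & q_9=k_3+p_3 .
\end{array}
\end{equation}
Their squares determine all nine scalar products: the first four give $k_1^2$
and $k_1\cdot p_i$, the next three give $k_2^2$, $k_2\cdot p_1$ and
$k_2\cdot p_2$, and the last two give $k_1\cdot k_2$ and $k_2\cdot p_3$. In
family I the massive lines are $q_1,q_3,q_5,q_7,q_9$. In family II they are
$q_2,q_5,q_7,q_8$.

\begin{table}[ht]
\caption{The two-loop boxes in two families. In each row the first momenta of
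the three chains add up to zero, and the steps along the chains are the four
$p_i$.}\label{tab}
\centering
\begin{tabular}{llcl}
\hline
box & masses & family & indices of the $q_i$\\
\hline
B1 & $m0m\mid m0m\mid 0$ & I & $123\mid 567\mid 8$\\
B2 & $0m0\mid m0m\mid m$ & II & $123\mid 567\mid 8$\\
B3 & $m0m\mid m0\mid 0m$ & I & $567\mid 12\mid 89$\\
B4 & $m0m0\mid 0m\mid m$ & I & $3412\mid 89\mid 7$\\
B5 & $0m0m0\mid m\mid m$ & I & $23412\mid 7\mid 9$\\
B6 & $m0m0m\mid m\mid 0$ & I & $12341\mid 5\mid 8$\\
\hline
\end{tabular}
\end{table}

The other diagrams contain a two-loop vertex, a two-loop photon self-energy, or
two one-loop factors. In the first two cases, split each vertex at which the
exchanged photon enters into two external-electron vertices joined by a new
photon. The result is a box, so these prototypes are contractions of B1--B6.
Products of one-loop vertices and self-energies are subsets of
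$q_1,q_2,q_3,q_5,q_6,q_7$ in family I. Hence $\NF(2)\le2$.

Suppose now that one family covers everything. Group its momenta into classes
according to the direction of their loop parts. The lines of a chain fall into
one class, and different chains into different classes. B4 requires a class
with at least four elements, B1 two classes with at least three, and B3 three
classes with at least two. There are at most nine elements, so the sizes are
exactly $4,3,2$.

The largest class is filled by the long chain of B4. Choose the signs so that
its loop parts agree. Let $d_m$ be the difference of its two massive momenta
and $d_0$ that of its two massless ones. These are images of $p_i+p_j$ and
$p_j+p_k$ with distinct $i,j,k$, so they are linearly independent.

The class of size three is filled by one chain $m0m$ of B1, and the other chain
$m0m$ lies in the largest class. By momentum conservation, the two massive
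momenta in the class of size three differ by $\pm d_m$. This class has only one
massless element, so the chain $0m0$ of B2 lies in the largest class and its
chain $m0m$ in the class of size three. The same difference is then $\pm d_0$.
This contradiction proves (a).

\section{CROSSED LADDERS AT HIGH ORDERS}

We show that one family covers only a fraction $L^{-cL}$ of a large class of
ladders. Fix
\begin{equation}
\delta=\frac1{50},\qquad R=2\cdot10^6,\qquad \beta=2^{R+2},\qquad
\varepsilon=\frac1{10\beta}.
\end{equation}
From now on $L$ is large, and all $O$ and $o$ terms are uniform in the family.
A \emph{line} is an internal edge of a ladder. The distance between two
different lines is the least number of vertices on a path joining them. At most
$\beta$ lines lie within distance $R$ of a given line, including that line.

\subsection{Sparse ladders}

\begin{lemma}\label{sparse}
There is a constant $\theta>0$ such that at least $\theta\,n!$ ladders are
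\emph{sparse}, meaning that every set $F$ of at most $\theta L$ lines contains
at most $\varepsilon|F|$ independent loops.
\end{lemma}

In particular, a sparse ladder has no cycle shorter than $10\beta$.

\begin{proof}
Take $\sigma$ uniformly at random. Consider connected subgraphs with at least
one loop and $t\le n/2$ lines, made of $j$ photons and $s$ segments of the
electron lines. A segment may be a single vertex. Such a subgraph has $j-s+1$
loops and at most $t$ vertices.

The starting points of the segments can be chosen in at most $(2n)^s/s!$ ways,
their lengths in at most $2^t$ ways, and the ends of the photons in at most
$2^t$ ways. The probability that $\sigma$ matches the chosen sets of ends is
$1/\binom nj\le j!\,(2/n)^j$. So for given $t,j,s$ the expected number of
subgraphs is at most
\begin{equation}\label{first}
16^t\,(2t/n)^{j-s}.
\end{equation}
For small $\theta$, the sum of (\ref{first}) over $t\le\theta L$ and
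$j-s\ge\varepsilon t/2$ tends to zero by dominated convergence. Call a cycle
short if it has fewer than $g=2/\varepsilon$ lines. A ladder with none of these
subgraphs and no short cycle is sparse, as one checks on each component of $F$.
It remains to show that a positive fraction of ladders has no short cycle.

By (\ref{first}), at least half of the ladders have at most $J=O(1)$ short
cycles. Let $N_i$ be the number with exactly $i$ of them, and take such a
ladder with $1\le i\le J$. Fix a photon on a short cycle. At least $n/2$
photons lie on no short cycle and have distance greater than $g$ from it.
Choose one, and exchange the ends of the two photons on the second electron
line.

This destroys a short cycle. It creates none, because a new one would contain a
short old path either between the two photons or between the ends of the second
photon. Afterwards the two old ends of the first photon are still joined by a
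path of fewer than $g$ lines, and they determine the exchange. Each ladder
therefore arises in at most $3^gn$ ways. This gives
$N_i\le2\cdot3^g(N_0+\dots+N_{i-1})$, and so
$N_0\ge\frac12(1+2\cdot3^g)^{-J}n!$.
\end{proof}

\subsection{Two counting lemmas}

Fix a family, and let $S\subset V$ be its set of momenta, each taken up to
sign. Put $N=|S|\le L^2$. The squares $a^2$, $a\in S$, are linearly independent
in $\mathrm{Sym}^2V$. Call three elements of $S$ a \emph{triple} if
$\pm a\pm b\pm c=0$ for some choice of signs.

\begin{lemma}\label{triples}
Two elements of $S$ lie in at most one triple, and one element lies in at most
$L+2$. If $\varphi:S\to[0,1]$ satisfies $\sum_a\varphi(a)\le x$ with $x\ge1$,
then
\begin{equation}\label{trip}
\sum_{\mathrm{triples}}\varphi(a)\varphi(b)\varphi(c)\le2\,x^{9/5}.
\end{equation}
\end{lemma}

\begin{proof}
A plane contains at most three vectors with independent squares. This gives the
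first claim.

Let $A\subset S$, and suppose that $a$ lies in $d$ triples $\{a,b_i,c_i\}$
inside $A$. Since $2ab_i=\pm(c_i^2-a^2-b_i^2)$, the products
$a^2,ab_1,\dots,ab_d$ are independent and lie in the span $W_A$ of the squares
of $A$. Hence $V_a=\mathrm{span}(a,b_1,\dots,b_d)$ has dimension $d+1$, and
$aV_a\subset W_A$. In particular $d\le L+2$.

Suppose that every element of a nonempty set $A$ lies in at least $d$ triples
inside $A$. Then $A$ contains independent vectors $a_0,\dots,a_d$. Modulo the
ideal generated by $a_0,\dots,a_{i-1}$, the spaces $a_jV_{a_j}$ with $j<i$
vanish, while $a_iV_{a_i}$ has dimension at least $d+1-i$. Therefore
\[
|A|=\dim W_A\ge(d+1)(d+2)/2 .
\]
So every nonempty $A$ has an element in at most $\sqrt{2|A|}$ of its triples.
Removing such elements one by one shows that $A$ contains at most
$\sqrt2\,|A|^{3/2}$ triples.

Apply this to $A=\{a:\varphi(a)\ge x^{-1/5}\}$, which has at most $x^{6/5}$
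elements. Its triples contribute at most $\sqrt2\,x^{9/5}$ to (\ref{trip}).
Any other triple contains an element with $\varphi<x^{-1/5}$ and is determined
by its other two elements. These triples contribute at most $x^{-1/5}x^2/2$.
\end{proof}

Let $\Sigma$ be the set of $\sigma$ for which $G_\sigma$ is sparse and covered
by the family. We may assume that it is nonempty. For each $\sigma\in\Sigma$
fix one substitution (\ref{sub}). It identifies the lines of $G_\sigma$ with a
set $X_\sigma\subset S$ of $M$ momenta.

The \emph{rank} of a subset of $S$ will mean the rank of its loop parts, and a
\emph{basis} is a set of $L$ elements of rank $L$. Loop parts are conserved at
every vertex. If deleting a set $F$ of lines leaves $z$ components, then $F$
has rank $|F|-z+1$. The bases inside $X_\sigma$ are the complements of the
spanning trees.

\begin{lemma}\label{decode}
If $A\subset S$ has rank $r$, then at most $L^{L-r+o(L)}$ elements
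$\sigma\in\Sigma$ satisfy $A\subset X_\sigma$.
\end{lemma}

\begin{proof}
First let $A$ be a basis, so that $X_\sigma\setminus A$ is a spanning tree. Put
$h=\lceil\log L\rceil$. Root the tree at a leaf and repeatedly cut off a
minimal branch with at least $h$ vertices. After at most $2n/h$ cuts, all
pieces have at most $2h$ vertices.

Number the pieces. For each cut line, record its momentum in $S$ and the two
pieces which it joins. There are $L^{O(n/h)}=e^{O(L)}$ possible records. Expand
the loop part of a cut line in the basis $A$. An element $b\in A$ occurs
exactly if the cut line lies on the tree path between the ends of $b$. So the
record tells us which elements of $A$ join different pieces, and which pieces
they join.

The interior of a piece, with the attachment of its outgoing lines, can be
chosen in $h^{O(h)}$ ways. This leaves $h^{O(L)}$ graphs. Marking the photons
and the external legs costs a factor $e^{O(L)}$ and determines $\sigma$. The
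total is $L^{o(L)}$.

In general, extend $r$ independent elements of $A$ to a basis inside
$X_\sigma$. The number of possible extensions is at most
$\binom N{L-r}\le e^LL^{L-r}$.
\end{proof}

For $r=0$ the lemma gives $|\Sigma|\le L^{L+o(L)}$, which is no restriction.
Our task is to gain a fixed fraction of this exponent.

\subsection{An average over the covered ladders}

\begin{lemma}\label{average}
There is a probability distribution $P$ on $\Sigma$ with the following
properties. Write $X=X_\sigma$ and $w_a=P(a\in X)$. For every
$\varphi:S\to\mathbb{R}$ and every $\Sigma'\subset\Sigma$,
\begin{align}
&\Var\sum_{a\in X}\varphi(a)\le6\sum_{a\in S}w_a\varphi(a)^2,\label{var}\\
&|\Sigma|^2P(\Sigma')^2\le|\Sigma'|\,L^{L+o(L)}.\label{spread}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ maximize
\[
Z(w)=\sum_{\sigma\in\Sigma}\ \prod_{a\in X_\sigma}w_a^{1/6}
\]
subject to $w_a\ge0$ and $\sum_aw_a=M$. Put
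$P(\sigma)=Z(w)^{-1}\prod_{a\in X_\sigma}w_a^{1/6}$. Since $Z$ is homogeneous
of degree $M/6$, maximality gives, for all real $\tau$,
\[
\log\E\exp\Big(\frac\tau6\sum_{a\in X}\varphi(a)\Big)
\le\frac M6\log\Big(\frac1M\sum_aw_ae^{\tau\varphi(a)}\Big).
\]
Equality holds at $\tau=0$. The first derivatives there show that
$P(a\in X)=w_a$. The second derivatives give (\ref{var}).

Put $u_a=1+Nw_a/M$, so that $\sum_au_a=2N$. Comparison with constant weights
gives $Z(w)\ge|\Sigma|(M/N)^{M/6}$. Hence
\[
P(\sigma)^2\le|\Sigma|^{-2}\prod_{a\in X_\sigma}u_a^{1/3}.
\]
The $L$ propagators along either electron line form a basis, and so do any $L$
photons. Thus $X_\sigma$ is the union of three disjoint bases and one further
line. The last product is therefore at most $2N\prod_{a\in A}u_a$ for one of
these bases $A$. By Lemma~\ref{decode}, each basis occurs for at most
$L^{o(L)}$ permutations. Consequently
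\[
\sum_\sigma P(\sigma)^2\le|\Sigma|^{-2}L^{o(L)}\frac{(2N)^L}{L!}
\le|\Sigma|^{-2}L^{L+o(L)}.
\]
The Cauchy--Schwarz inequality gives (\ref{spread}).
\end{proof}

\subsection{Crowded lines}

The loop parts with $w_a>0$ span $\mathbb{R}^L$. We choose Euclidean
coordinates on this space such that, with $\hat v_a=v_a/|v_a|$,
\begin{equation}\label{lewis}
\sum_aw_a|v_a|\,\hat v_a\hat v_a^{\,T}=\mathbf 1 .
\end{equation}
To find them, minimize $\sum_aw_a|Tv_a|$ over matrices with $\det T=1$. The
minimum exists, because this function is a norm on matrices. Stationarity makes
the left side of (\ref{lewis}) a multiple of the identity, and a rescaling
finishes the construction. We call $|v_a|$ the \emph{length} of $a$.

Put $\gamma_{ab}=|\hat v_a^{\,T}\hat v_b|$. For each $b\in S$,
(\ref{lewis}) gives $\sum_aw_a|v_a|\gamma_{ab}^2=1$. Therefore the set
\begin{equation}
A_b=\{a\in S:\ w_a|v_a|\gamma_{ab}^2\ge L^{-1.05}\}
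\end{equation}
has at most $L^{1.05}$ elements. It does not depend on $\sigma$. Call a line
$b$ of $G_\sigma$ \emph{crowded} if, for some $r\le R$, at least five lines at
distance exactly $r$ from $b$ belong to $A_b$. Let $\chi$ be the number of
crowded lines.

\begin{lemma}\label{crowded}
There is a constant $\rho>0$ such that $\E\chi\ge\rho L$.
\end{lemma}

\begin{proof}
Put $\omega(x)=\min(x,\sqrt x)$ and $\omega_a=\omega(|v_a|)$. Define
\[
\mu=\sum_{a\in X}|v_a|,\qquad \Omega=\sum_{a\in X}\omega_a,\qquad
Q=\sum_{a,b\in X}\omega_a\omega_b\gamma_{ab}^2 .
\]
The trace of (\ref{lewis}) gives $\E\mu=L$. Both $\omega_a$ and $\omega_a^2$
are at most $|v_a|$. Hence $\E\Omega\le L$ and, by (\ref{var}),
$\Var\Omega\le6L$.

The quantity $Q$ is the sum of the squared entries of the matrix
$\sum_{a\in X}\omega_a\hat v_a\hat v_a^{\,T}$. The mean of this matrix lies
between $0$ and $\mathbf 1$. By (\ref{var}), the variances of its entries add
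up to at most $6L$. Thus $\E Q\le7L$.

\emph{A local inequality.} Let $a$ be a line with $|v_a|\ge1/10$, and choose
one of its ends. For $1\le r\le R$, let $\Gamma_r(a)$ be the set of lines at
distance $r$ which are reached through that end. There are no short cycles, so
momentum conservation gives $v_a=\sum_{b\in\Gamma_r(a)}\pm v_b$. We claim that
\begin{equation}\label{local}
|v_a|\le\frac{10}{\delta^2}\sum_{b\in\Gamma_r(a)}\omega_a\omega_b\gamma_{ab}^2
+\sum_{b\in\Gamma_r(a),\ \gamma_{ab}<\delta}\gamma_{ab}|v_b| .
\end{equation}
Let $x$ be the smaller of $|v_a|$ and the total length of the
$b\in\Gamma_r(a)$ with $\gamma_{ab}\ge\delta$. Projection on $\hat v_a$ shows
that $|v_a|$ is at most $x$ plus the last sum in (\ref{local}). The function
$\omega$ is increasing and subadditive, so
\[
x=\max(1,\sqrt x)\,\omega(x)
\le10\,\omega_a\sum_{b\in\Gamma_r(a),\ \gamma_{ab}\ge\delta}\omega_b .
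\]
This proves (\ref{local}). If we average (\ref{local}) over $r$ and sum over
any set of lines, the first terms contribute at most $10Q/(R\delta^2)$.

We now bound $\mu$ by dividing the lines into four groups. Each line goes into
the first group which applies. Put $\nu=\lfloor\theta L/\beta\rfloor$.

\emph{Group 1: lines of length less than $1/10$.} Their total length is at most
$M/10$.

\emph{Group 2: lines among the $\nu$ longest.} Let $F$ be the set of lines
within distance $R$ of this group, so $|F|\le\theta L$. Give each line of $F$ a
weight, equal to the total length of the lines of Group 2 within distance $R$
of it. The weights add up to at most $\beta\mu$.

Build a forest by going through $F$ in order of decreasing weight and rejecting
a line if it closes a loop. By sparsity, at most $\varepsilon i$ of the first
$i$ lines are rejected, for every $i$. By partial summation the rejected weight
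is at most $\varepsilon\beta\mu=\mu/10$. This bounds the total length of the
lines of Group 2 within distance $R$ of a rejected line.

For any other $a$ in Group 2, all lines within distance $R$ lie in the forest.
Root each tree, and choose the end of $a$ away from the root. For fixed $r$ the
sets $\Gamma_r(a)$ are then disjoint. The last terms in (\ref{local}) therefore
add up to at most $\delta\mu$.

\emph{Group 3: lines with $w_a<L^{-1.03}$, and lines within distance $R$ of a
crowded line.} Their expected number is at most $L^{0.97}+\beta\,\E\chi$. They
are not among the $\nu$ longest, so $\omega_a\le\Omega/\nu$ and
\[
|v_a|\le1+\Omega^2/\nu^2\le K+2(\Omega-\E\Omega)^2/\nu^2
\]
with a constant $K$. Their expected total length is at most
$K\beta\,\E\chi+o(L)$.

\emph{Group 4: all other lines.} Choose the ends arbitrarily. Fix $r$ and a
line $b$, and consider the $a$ in Group 4 with $b\in\Gamma_r(a)$. If there is
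one, then $b$ is not crowded, so at most four of them lie in $A_b$. There are
at most $\beta$ others, and they satisfy $\gamma_{ab}^2<10L^{-0.02}$. The last
terms in (\ref{local}) therefore add up to at most $(4\delta+o(1))\mu$.

Adding the four groups and taking expectations, we obtain
\[
L\le\Big(\frac3{10}+\frac1{10}+5\delta+\frac{70}{R\delta^2}+o(1)\Big)L
+K\beta\,\E\chi .
\]
The bracket is less than $0.6$ for large $L$. So we may take
$\rho=0.4/(K\beta)$.
\end{proof}

\subsection{Proof of the lower bound}

Let $\Sigma'$ be the set of $\sigma\in\Sigma$ with $\chi\ge\rho L/2$. Since
$\chi\le4L$, Lemma~\ref{crowded} gives $P(\Sigma')\ge\rho/8$. We show that
$\Sigma'$ is small, because crowded lines give pieces of a ladder which have
unusually few realizations in $S$.

Ignore the $O(1)$ crowded lines within distance $R$ of a line that touches an
external leg. Let $b$ be any other crowded line. It has four neighbouring
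lines, so the distance $r$ in the definition is at least two. Two of the five
lines, say $a,a'\in A_b$, are reached through the same neighbour $b_1$ of $b$.

Let $U$ be the set of vertices on the shortest paths from $b$ to $a$ and to
$a'$, and put $j=|U|\le2R$. The set $U$ spans a tree, and the three momenta at
each of its vertices form a triple. We call the set of the $2j+1$ momenta
touching $U$ a \emph{fork} of size $j$.

\emph{The number of forks.} Call two elements of $S$ adjacent if they lie in a
common triple. By Lemma~\ref{triples}, an adjacent pair determines its triple,
and each element has at most $\Delta=2(L+2)$ adjacent elements. Let $W$ be the
adjacency matrix divided by $\Delta$. It is symmetric with row sums at most
one. So it maps a function $S\to[0,1]$ to another such function without
increasing its sum.

Fix $b$, and let $A$ consist of $A_b$ and the elements adjacent to $b$. Then
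$|A|\le2L^{1.05}$. A fork is determined by the triple at the vertex where the
two paths separate, together with three walks from the elements of this triple
to $b_1$, $a$ and $a'$. These walks end in $A$. Their numbers of steps satisfy
$i_1+i_2+i_3=j-2$, because the branching vertex and the vertex between $b$ and
$b_1$ are not counted.

The number of walks with $i$ steps from an element $q$ into $A$ is
$\Delta^i(W^i1_A)(q)$. Apply (\ref{trip}) to the pointwise maximum of
$W^{i_1}1_A$, $W^{i_2}1_A$ and $W^{i_3}1_A$, whose sum is at most $6L^{1.05}$.
Then sum over $b\in S$ and over the $O(1)$ choices of $i_1,i_2,i_3$. The number
of forks of size $j$ which occur in any ladder of $\Sigma$ is at most
\begin{equation}\label{forks}
O\big(L^2\cdot L^{j-2}\cdot L^{1.89}\big)\le L^{j+1.9}.
\end{equation}

\emph{The rank of many forks.} Degrees are bounded, so a greedy choice gives a
constant $\rho'>0$ with the following property. Every $\sigma\in\Sigma'$ has
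$f=\lfloor\rho'L\rfloor$ forks of one size $j$ whose vertex sets
$U_1,\dots,U_f$ are more than $100R$ apart. Let $\kappa$ be the number of
components left when these vertices are deleted. The union of the forks has
rank
\[
f(2j+1)-(fj+\kappa)+1=f(j+1)-\kappa+1 .
\]

All but $O(1)$ of the $\kappa$ components have at most $\theta L/2$ vertices
and no external leg. Let $Y$ be the vertex set of such a component. By sparsity
it spans at most $|Y|/(1-\varepsilon)\le5|Y|/4$ lines. Its vertices have degree
three, so at least $|Y|/2$ lines leave it.

Moreover $|Y|\ge100R$. Otherwise $Y$ would be adjacent to only one $U_i$. As
$Y$ either contains a cycle or has at least three outgoing lines, $Y\cup U_i$
would contain a cycle of length at most $102R<10\beta$.

Each such component thus receives at least $50R$ of the $f(j+2)$ lines which
leave the $U_i$. It follows that $\kappa\le f/20+O(1)$. The union of the forks
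has rank at least $f(j+0.95)-O(1)$.

\emph{Conclusion.} By (\ref{forks}), the number of unordered choices of $f$
forks of size $j$ is at most
\[
\big(eL^{j+1.9}/f\big)^f=L^{f(j+0.9)+o(L)}.
\]
By Lemma~\ref{decode}, each choice of the above rank occurs in at most
$L^{L-f(j+0.95)+o(L)}$ ladders. Summing over $j\le2R$ gives
$|\Sigma'|\le L^{L-f/20+o(L)}$. Now (\ref{spread}) and $P(\Sigma')\ge\rho/8$
give
\begin{equation}
|\Sigma|\le L^{L-f/40+o(L)}.
\end{equation}
This holds for every family. By Lemma~\ref{sparse} there are $L^{L+o(L)}$
sparse ladders to be covered. Hence $\NF(L)\ge L^{cL}$ with $c=\rho'/50$ for
large $L$, and the theorem is proved. \qed

\medskip
No masses were used in this section. The same lower bound therefore holds for
any four-point amplitude whose diagrams include all crossed ladders, for
example fermion scattering in massless QED, in QCD or in the Standard Model.

We have not determined whether $c$ can be taken arbitrarily close to one. It
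can under a restriction on the routing. Suppose that each ladder has to be
mapped so that at least $r$ of the loop momenta $k_1,\dots,k_L$ of the family
are momenta of its lines. By Lemma~\ref{decode}, one family then covers at most
$2^LL^{L-r+o(L)}$ sparse ladders, so at least $L^{r-o(L)}$ families are needed.
For $r=L$ this meets the upper bound up to a factor $L^{o(L)}$.

\end{document}
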